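\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Homeo}{\mathrm{Homeo}_+(\mathbb R)}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}
\newcommand{\iv}{^{-1}}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Problem}[Theorem]{Problem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{On Maximal Subgroups of Closed Subgroups\\ of Thompson's Group $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Golan proved that every maximal subgroup of infinite index (equivalently, every non-normal maximal subgroup) of Thompson's group $F$ is closed. We determine all the finitely generated closed subgroups of $F$ in which every non-normal maximal subgroup is closed, and all the finitely presented ones in which every maximal subgroup of infinite index is closed. We deduce that Golan's theorem can be iterated: a subgroup reached from $F$ by repeatedly passing to a maximal subgroup of infinite index is closed, provided that the intermediate groups are finitely generated. We also extend the theorem to a large class of groups acting on the line.
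\end{abstract}

\section{Introduction}

Thompson's group $F$ consists of the increasing piecewise-linear homeomorphisms of $[0,1]$ whose slopes are powers of $2$ and whose finitely many breakpoints are dyadic. The \emph{closure} $\Cl(H)$ of a subgroup $H\le F$ is the group of all piecewise-$H$ functions in $F$, and $H$ is \emph{closed} if $H=\Cl(H)$. Finitely generated closed subgroups are described by finite automata. They have decidable membership problem and are undistorted in $F$ \cite{G1,GS2}.

The first maximal subgroups of infinite index found in $F$ were the point stabilizers \cite{Sav}. Golan and M.~Sapir \cite{GS1} found others and asked whether all such subgroups are closed. Golan answered this question as follows. We write $G'$ for the derived subgroup of $G$.

\begin{Theorem}[{\cite[Theorems 1.1 and 1.3]{G2}}]\label{thm:golan}
Every maximal subgroup of infinite index in $F$ (equivalently, every non-normal maximal subgroup) is closed. A subgroup $H\le F$ equals $F$ if and only if $HF'=F$ and $\Cl(H)=F$.
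\end{Theorem}

Recently, Golan \cite{G5} showed that $F'\le\Cl(H)$ implies $F'\le H$, and deduced that the non-normal weakly maximal subgroups of $F$ are closed. In the same paper she announced that the generation criterion of Theorem \ref{thm:golan} remains true when $F$ is replaced by one of its maximal subgroups of infinite index. For the Higman--Thompson groups $F_n$, Golan and E.~Sapir \cite{GE} gave a sufficient condition for generation and left the analogue of the first assertion open.

In this paper we find all the finitely generated closed subgroups which can take the place of $F$. The answer is stated in terms of endpoint slopes.

Let $G\le F$. A \emph{block} of $G$ is an open interval $J\subseteq(0,1)$ whose $G$-translates are pairwise equal or disjoint, and whose stabilizer $G_J$ fixes no point of $J$. The block is \emph{cyclic} if the group $G^J$ of restrictions of elements of $G_J$ to $J$ is cyclic. For $J=(a,b)$ and $g\in G_J$ put
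\[
\sigma_J(g)=\big(\log_2g'(a^+),\ \log_2g'(b^-)\big),\qquad \Sigma_J=\sigma_J(G_J)\le\Z^2 .
\]
The block is \emph{rectangular} if $\Sigma_J=p\Z\times q\Z$ for some integers $p,q$.

\begin{Theorem}\label{thm:main}
Let $G$ be a finitely generated closed subgroup of $F$. The following conditions are equivalent.
\begin{enumerate}
\item[$(1)$] Every non-normal maximal subgroup of $G$ is closed.
\item[$(2)$] A subgroup $H\le G$ equals $G$ if and only if $HG'=G$ and $\Cl(H)=G$.
\item[$(3)$] Every block of $G$ is cyclic or rectangular.
\end{enumerate}
\end{Theorem}

If $G$ acts minimally on $(0,1)$, its only block is $(0,1)$, and Condition (3) says that the image of $G$ in $F/F'=\Z^2$ has the form $p\Z\times q\Z$. In particular we recover Theorem \ref{thm:golan}, which is not used in the proof. Condition (3) passes to closed maximal subgroups, and this gives the following.

\begin{Theorem}\label{thm:chain}
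Let $F=G_0>G_1>\dots>G_n$, where each $G_{i+1}$ is a maximal subgroup of infinite index in $G_i$. If $G_1,\dots,G_{n-1}$ are finitely generated, then $G_n$ is closed. If $G_n$ is finitely generated as well, it satisfies the conditions of Theorem \ref{thm:main} and its generation problem is decidable.
\end{Theorem}

For $n=1$ the first assertion is Golan's theorem, and for $n=2$ it follows from the result announced in \cite{G5}. Such chains exist for every $n$ \cite{G3}. The assumption of finite generation cannot be omitted (Example \ref{ex:chain}).

A closed subgroup may have non-normal maximal subgroups of finite index, so the two forms of the first assertion of Theorem \ref{thm:golan} differ in general. To treat the other form, say that $g\in G_J$ \emph{splits on $J$} if $\sigma_J(g)=(m,n)$ and $(m,0)\in\Sigma_J$. Thus $J$ is rectangular exactly when all of $G_J$ splits on $J$. Let $G^\circ$ be the group of elements of $G$ which are the identity near every point of $[0,1]$ fixed by $G$. As in the O'Nan--Scott theorem, a maximal subgroup $M$ is of \emph{affine type} if the permutation group induced by $G$ on $G/M$ has a nontrivial abelian normal subgroup.

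\begin{Theorem}\label{thm:fp}
Let $G$ be a finitely presented closed subgroup of $F$.
\begin{enumerate}
\item[$(1)$] Every maximal subgroup of $G$ is closed or of affine type.
\item[$(2)$] All maximal subgroups of infinite index in $G$ are closed if and only if, for every non-cyclic block $J$, every element of $G^\circ\cap G_J$ splits on $J$.
\end{enumerate}
\end{Theorem}

The condition in (2) can fail (Example \ref{ex:fp}). Both assertions become false if $G$ is only assumed to be finitely generated (Example \ref{ex:BN}).

The first step of the proofs does not need piecewise linearity. A group $G\le\Homeo$ has \emph{independent ends} if, for each end of $\R$, some element of $G$ is the identity near that end and has no fixed points near the other end. Let $G_c$ be the subgroup of compactly supported elements. A homeomorphism is \emph{locally-$H$} if it agrees near each point of $\R$ with an element of $H$. For a nonempty $H$-invariant set $D\subseteq\R$, let $\Cl_D(H)$ be the group of piecewise-$H$ homeomorphisms whose finitely many subdivision points lie in $D$.

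\begin{Theorem}\label{thm:line}
Let $G\le\Homeo$ act minimally and have independent ends. Let $M$ be a maximal subgroup of $G$ which does not contain $G_c'$.
\begin{enumerate}
\item[$(1)$] Every locally-$M$ element of $G$ belongs to $M$.
\item[$(2)$] If $G=\Cl_D(G)$ and the groups of germs of $G$ at the points of $D$ are solvable, then $M=\Cl_D(M)$.
\end{enumerate}
\end{Theorem}

The solvability assumption holds for all piecewise-projective groups. As a by-product, the first assertion of Theorem \ref{thm:golan} holds in all the Bieri--Strebel groups $G([0,\ell];A,\Lambda)$ with $\ell\in A$ (Corollary \ref{cor:BS}).

\medskip
\textbf{Organization:} Section \ref{sec:pre} contains preliminaries. In Section \ref{sec:line} we prove Theorem \ref{thm:line}. In Section \ref{sec:blocks} we use blocks to build a normal series of a closed subgroup. The sufficiency of the conditions in Theorems \ref{thm:main} and \ref{thm:fp} is the subject of Section \ref{sec:pos}, and their necessity is the subject of Section \ref{sec:neg}. In Section \ref{sec:chain} we prove Theorem \ref{thm:chain}. Section \ref{sec:final} contains examples and an open problem.

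\section{Preliminaries}\label{sec:pre}

\subsection{Conventions}

Functions are composed from right to left, and $[f,g]=fgf\iv g\iv$. The support of a homeomorphism is the closure of the set of points it moves. For an open interval $U$, we write $G_U$ for its stabilizer in $G$, and $G_c(U)$ for the group of elements of $G$ whose support is a compact subset of $U$. An \emph{orbital} of a group is a component of the complement of its set of common fixed points. Every orbit in an orbital accumulates at both of its ends.

If $g$ fixes $x$, the two \emph{cuts} of $g$ at $x$ are the homeomorphisms which agree with $g$ on one side of $x$ and with the identity on the other.

\begin{Remark}\label{rem:cut}
Let $G\le F$ be closed and let $x$ be a fixed point of $g\in G$. If $x$ is dyadic, or is not an isolated fixed point of $g$, then the cuts of $g$ at $x$ belong to $G$. Indeed, they are piecewise-$G$, and they lie in $F$ because $g$ is the identity near any non-isolated fixed point which is not dyadic.
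\end{Remark}

\subsection{The core of a closed subgroup}

Let $G\le F$ be finitely generated and closed. Its \emph{core} is a finite rooted automaton. A standard dyadic interval, with binary address $u$, is \emph{readable} if $u$ labels a path from the root of the core. The end vertex of this path is the \emph{type} of the interval. We need only the following facts.

\begin{Lemma}[{\cite[Section 2, in particular Lemma 2.19]{G2}}]\label{lem:core}
\leavevmode
\begin{enumerate}
\item[$(1)$] The readable intervals form a rooted tree with root $[0,1]$, in which every vertex either is a leaf or has its two halves as children. There are finitely many types. The type of an interval determines whether it is a leaf and, if it is not, the types of its halves.
\item[$(2)$] Two readable intervals have the same type if and only if some element of $G$ maps one linearly onto the other.
\item[$(3)$] For every $g\in G$, there is a finite subdivision of $[0,1]$ into readable intervals which $g$ maps linearly onto readable intervals.
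\end{enumerate}
\end{Lemma}

A readable interval is \emph{$g$-regular} if $g$ maps it linearly onto a readable interval. Its readable subintervals are then $g$-regular too. The leaves of the tree are called \emph{terminal} intervals. They have disjoint interiors, and $G$ permutes them by linear maps. Hence we have the following.

\begin{Remark}\label{rem:terminal}
If a terminal interval contains a one-sided neighborhood of a fixed point of $g\in G$, then $g$ is the identity on that interval.
\end{Remark}

\section{Maximal subgroups of groups acting on the line}\label{sec:line}

A group $H\le\Homeo$ is \emph{locally moving} if $H_c(U)$ fixes no point of $U$, for every open interval $U$. See \cite{BMRT} for a study of these groups. The next two lemmas use standard arguments, namely Higman's commutator trick \cite{Hig} and fragmentation as in \cite{Ep}.

\begin{Lemma}\label{lem:lm}
If $H$ acts minimally and has independent ends, then $H$ is locally moving.
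\end{Lemma}

\begin{proof}
Let $H^{<y}$ be the group of elements of $H$ which are the identity on a neighborhood of $[y,\infty)$, and define $H^{>y}$ symmetrically. Let $a\in H$ be the identity near $+\infty$ and have no fixed points near $-\infty$. Let $s$ be the maximum of its support.

Since $H^{<y}$ contains a conjugate of $a$, it has a least fixed point $\phi(y)\le y$. The map $\phi$ is non-decreasing and commutes with $H$. Its image is invariant and therefore dense, so $\phi$ is continuous and onto. The set where $\phi$ is locally constant is a proper open invariant set, so it is empty. Thus $\phi$ is a homeomorphism. It commutes with $a$, so it fixes $s$, and by minimality it is the identity. Hence $H^{<y}$ fixes no point of $(-\infty,y)$. Similarly, $H^{>y}$ fixes no point of $(y,\infty)$.

If $g\in H^{>s-1}$ moves $s$, then $[a,g]$ is a nontrivial element of $H_c$. Now let $u<x<v$. By minimality some $c\in H_c$ moves $x$. Let $[p,q]$ contain its support. Choose $f_1\in H^{<x}$ with $f_1(p)>u$ and $f_2\in H^{>x}$ with $f_2(q)<v$. Then $(f_1f_2)c(f_1f_2)\iv$ lies in $H_c((u,v))$ and moves $x$.
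\end{proof}

\begin{Lemma}\label{lem:simple}
Let $H$ be locally moving and let $S=H_c'$.
\begin{enumerate}
\item[$(1)$] Every nontrivial subgroup of $\Homeo$ normalized by $S$ contains $S$. The group $S$ is non-abelian and simple, and its centralizer is trivial.
\item[$(2)$] Every locally-$H$ homeomorphism normalizes $S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We make two observations. First, if $T$ is locally moving, then $T_c$ can move any interval $[p,q]$ into any open interval $U$. Indeed, we may assume that $p<x<q$ for some $x\in U$, and use $T_c((-\infty,x))$ and $T_c((x,\infty))$ to bring $p$ and $q$ close to $x$. Second, $H_c(U)'$ fixes no point $x\in U$. Indeed, if $f\in H_c(U)$ moves $x$ and $g\in H_c(U)$ moves the support of $f$ off $x$, then $[f,g]$ moves $x$. In particular, $S$ is locally moving.

(1) Let $N$ be such a subgroup, and let $n\in N$ move an open interval $U$ off itself. For $f,g\in S_c(U)$ we have $[f,g]=[[f,n],g]\in N$. By the first observation, $S'\le N$. Given $f,g\in H_c$, choose $H_c$-conjugates $f_1,g_1$ of them whose supports are disjoint from each other and from those of $f$ and $g$. Then $[f,g]=[ff_1\iv,gg_1\iv]\in S'$. So $S=S'\le N$, and the other assertions follow.

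(2) Let $g$ be locally-$H$. Cover $\R$ by open intervals $U$ on each of which $g$ agrees with an element of $H$. The group $T$ generated by the groups $H_c(U)'$ is locally moving. So any two elements of $H_c$ are simultaneously $T$-conjugate into some $H_c(U)$, and their commutator lies in $T$. Thus $T=S$. On each $H_c(U)$, conjugation by $g$ agrees with conjugation by an element of $H$. Hence $gSg\iv\le S$, and the same applies to $g\iv$.
\end{proof}

We say that $G$ has the \emph{cutting property} if, whenever $g\in G$ is the identity near $x$, its cuts at $x$ belong to $G$. Let $\Gamma_x(G)$ be the group of germs at $x$ of elements of the stabilizer $G_x$. The following transfer argument takes the place of the caret counting in \cite[Section 3]{G2}. The homomorphism used in it is modeled on the sums of slope jumps over an orbit in \cite{BS16}.

\begin{Lemma}\label{lem:transfer}
Let $H\le G\le\Homeo$ with $HG'=G$. Assume that $G$ has the cutting property and that all its elements are piecewise-$H$. Then $\Gamma_x(G)=\Gamma_x(H)\,\Gamma_x(G)'$ for every $x\in\R$.
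\end{Lemma}

\begin{proof}
Let $\theta$ be the natural map from $G_x$ onto the abelian group $\Gamma_x(G)/\Gamma_x(H)\Gamma_x(G)'$. The groups $G$ and $H$ have the same orbits. For $y\in Gx$ choose $h_y\in H$ with $h_y(x)=y$, taking $h_x=1$, and put
\[
\tau(g)=\sum_{y\in Gx}\theta\big(h_{g(y)}\iv\, g\,h_y\big)\qquad(g\in G).
\]
The term at $y$ vanishes if $g$ agrees near $y$ with an element of $H$, so the sum is finite. The map $\tau$ is a homomorphism which vanishes on $H$ and on $G'$. Hence $\tau=0$.

Let $g\in G_x$. Choose $\varepsilon>0$ and $h_\pm\in H$ such that $g$ agrees with $h_\pm$ between $x$ and $x\pm2\varepsilon$. Let $c_\pm\in G$ be the cut of $g\iv h_\pm$ at $x\pm\varepsilon$ which is the identity on the side containing $x$. Then $f=gc_-c_+$ equals $h_-$ on $(-\infty,x]$ and $h_+$ on $[x,\infty)$. Therefore $\theta(g)=\theta(f)=\tau(f)=0$.
\end{proof}

\begin{Proposition}\label{prop:line}
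Let $G$ act minimally and have independent ends, and let $H\le G$ satisfy $HG_c'=G$. Then $H=G$ in each of the following cases.
\begin{enumerate}
\item[$(1)$] Every element of $G$ is locally-$H$.
\item[$(2)$] Every element of $G$ is piecewise-$H$, the group $G$ has the cutting property, and all the groups $\Gamma_x(G)$ are abelian.
\item[$(3)$] $G=\Cl_D(H)$, and $\Gamma_x(G)$ is solvable for all $x\in D$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) The group $H$ has the same orbits as $G$, and it has independent ends because $HG_c=G$. By Lemma \ref{lem:lm}, both groups are locally moving. By Lemma \ref{lem:simple}, $H_c'$ is normal in $G$ and therefore contains $G_c'$. So $H=G$.

In the other two cases $G$ and $H$ again have the same orbits. To reduce to (1), it suffices to show that $\Gamma_x(H)=\Gamma_x(G)$ for all $x$. In case (2) this is Lemma \ref{lem:transfer}.

(3) The set $D$ is dense, so $G$ has the cutting property. The equality is clear for $x\notin D$. For $x\in D$, the group $\Gamma_x(G)$ is the direct product of the groups of left and right germs, and $\Gamma_x(H)$ projects onto both. By Goursat's lemma, $\Gamma_x(H)$ is their fiber product over a common quotient $Q$. Subtracting the images of the two coordinates gives an epimorphism $\Gamma_x(G)\to Q/Q'$ which kills $\Gamma_x(H)$. By Lemma \ref{lem:transfer}, $Q=Q'$. Since $Q$ is solvable, it is trivial.
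\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
We have $MG_c'=G$. The locally-$M$ elements of $G$ form a subgroup containing $M$, and so does $\Cl_D(M)$ under the assumptions of (2). By Proposition \ref{prop:line} these subgroups are proper. Hence they equal $M$.
\end{proof}

Let $\Lambda$ be a nontrivial multiplicative group of positive reals, let $A\subseteq\R$ be a $\Z[\Lambda]$-module and let $0<\ell\in A$. The Bieri--Strebel group $G([0,\ell];A,\Lambda)$ consists of the piecewise-linear homeomorphisms of $[0,\ell]$ with slopes in $\Lambda$ and breakpoints in $A$ \cite{BS16}. The groups $F_n$ and the golden ratio Thompson group are examples.

\begin{Corollary}\label{cor:BS}
Every non-normal maximal subgroup $M$ of $G=G([0,\ell];A,\Lambda)$ satisfies $M=\Cl_D(M)$, where $D=A\cap(0,\ell)$.
\end{Corollary}

\begin{proof}
Identify $(0,\ell)$ with the line. Let $a\in A\cap[0,\ell)$ and $\lambda\in\Lambda$, and let $\varepsilon\in A$ be small and positive. Then $G$ contains the map with slope $\lambda$ on $[a,a+\varepsilon]$ and slope $\lambda\iv$ on $[a+\varepsilon,a+\varepsilon+\lambda\varepsilon]$ which is the identity elsewhere. Since $A$ is dense, $G$ is locally moving and so acts minimally. Taking $a=0$ and using symmetry, we see that $G$ has independent ends and is generated by elements which are the identity near one end.

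Such an element has a conjugate commuting with any given element of $G_c$. As $G'\le G_c$, it is congruent to that conjugate modulo $G_c$. Hence $[G,G_c]\le G_c'$, and $G/G_c'$ is nilpotent. So $M$ does not contain $G_c'$, and Theorem \ref{thm:line} applies.
\end{proof}

\section{Blocks of closed subgroups of $F$}\label{sec:blocks}

In Sections \ref{sec:blocks}--\ref{sec:neg}, $G$ is a finitely generated closed subgroup of $F$. We decompose its action by passing repeatedly to the gaps of a minimal set. For groups with finitely many orbits of dyadic points, such a decomposition was used in \cite{G4} to study finiteness properties.

\subsection{Basic properties of blocks}

Let $J$ be a block. By Remark \ref{rem:cut}, we may identify $G_c(J)$ with the kernel of $\sigma_J$ on $G^J$. The elements which split on $J$ form a normal subgroup $N_J$ of $G_J$. The group $G_J/N_J$ is a quotient of the first projection of $\Sigma_J$, so it is cyclic. The \emph{rank} of $J$ is the rank of $\Sigma_J$.

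\begin{Lemma}\label{lem:split}
Let $J$ be a block.
\begin{enumerate}
\item[$(1)$] Every element of $G$ which fixes a dyadic point of $J$ belongs to $N_J$.
\item[$(2)$] On any compact set $C\subset J$, every element of $N_J$ agrees with an element of $G_c(J)$.
\item[$(3)$] The block $J$ is cyclic if and only if $G_c(J)$ is trivial.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Cut the element at that point.

(2) Every element of $N_J$ is a product of two elements of $G_J$, each of which is the identity near one end of $J$. If $a$ is such a factor, choose $h\in G_J$ such that $hah\iv$ is the identity on $C$. Then $[a,h]$ agrees with $a$ on $C$, and $\sigma_J([a,h])=0$.

(3) If $G^J$ is cyclic, its nontrivial elements have no fixed points in $J$, so $G_c(J)=1$. Conversely, if $G_c(J)=1$ then $G^J$ is abelian. For $1\ne a\in G^J$, the boundary in $J$ of the fixed set of $a$ is then finite and invariant, hence empty. So the first coordinate of $\sigma_J$ embeds $G^J$ in $\Z$.
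\end{proof}

Let $\Omega$ be the set of translates of $J$. Call two of them equivalent if an element of $G$ maps one linearly onto the other. Choose elements $t_I\in G$ with $t_I(J)=I$ and $t_J=1$, so that $t_{I'}t_I\iv$ is linear on $I$ whenever $I,I'\in\Omega$ are equivalent. The \emph{sections} of $g\in G$ are the elements $g[I]=(t_{gI}\iv\, g\,t_I)|_J$ of $G^J$. They satisfy
\begin{equation}\label{eq:sections}
(gh)[I]=g[hI]\,h[I].
\end{equation}
If $g$ is linear on $I$ then $g[I]=1$. So each element has finitely many nontrivial sections.

\begin{Lemma}\label{lem:fg}
For every block $J$, the group $G^J$ is finitely generated and both coordinate projections of $\Sigma_J$ are nonzero. Every point of $J$ lies in a readable interval contained in $J$.
\end{Lemma}

\begin{proof}
By \eqref{eq:sections}, $G^J$ is generated by the sections of the generators of $G$. These finitely many maps cannot all be the identity near the same end of $J$, so both projections are nonzero. By Remark \ref{rem:terminal}, every terminal interval which meets $J$ is therefore contained in $J$. Finally, every point lies in a terminal interval or in arbitrarily short readable intervals.
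\end{proof}

\subsection{Minimal sets}

A finitely generated group acting on an open interval has a minimal nonempty closed invariant set \cite[Proposition 2.1.12]{Nav}, and such a set is discrete or perfect. For each block $J$ choose such a set $Y_J\subseteq J$ for $G^J$. We take it discrete whenever possible, and so that $Y_{gJ}=gY_J$ for $g\in G$. We call $J$ \emph{discrete} or \emph{perfect} accordingly. The components of $J\setminus Y_J$ are the \emph{gaps} of $J$. Their closures lie in $J$.

\begin{Remark}\label{rem:discrete}
Let $J$ be discrete. Then $Y_J$ is ordered like $\Z$. An element of $G_J$ with a fixed point in $J$ fixes $Y_J$ pointwise, and so lies in the kernel of $\sigma_J$. Hence $J$ has rank one, and $N_J$ fixes $Y_J$ pointwise. Note also that cyclic blocks are discrete.
\end{Remark}

Now let $J$ have rank two, so that it is perfect. Collapsing the closure of each gap to a point gives a line $\wh J$. Let $\wh G_J$ be the group induced by $G_J$ on $\wh J$, and let $S_J=(\wh G_J)_c'$. An open interval $U\subseteq J$ is \emph{saturated} if $Y_J\cap U$ accumulates at both ends of $U$. Equivalently, $U$ is the preimage of an open interval $\wh U\subseteq\wh J$. The closure of a gap has arbitrarily small saturated neighborhoods.

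\begin{Lemma}\label{lem:hat}
Let $J$ be a block of rank two and let $U\subseteq J$ be saturated.
\begin{enumerate}
\item[$(1)$] The group $\wh G_J$ acts minimally, and has independent ends, the cutting property and abelian groups of germs. The group $G_c(U)$ maps onto $(\wh G_J)_c(\wh U)$.
\item[$(2)$] For every $b\in G_c(J)$ and every compact set $C\subset U$, there is $h\in G_c(J)$ which is the identity on $C$ and satisfies $hbh\iv\in G_c(U)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The action is minimal because $Y_J$ is a minimal set. The ends are independent because $\Sigma_J$ contains $(n,0)$ and $(0,n)$ for some $n\ne0$. A commutator of two elements preserving a fiber of $J\to\wh J$ is the identity near the endpoints of that fiber, so the groups of germs are abelian. Suppose that $g\in G_J$ acts trivially near the image in $\wh J$ of a point $y\in Y_J$. Then $y$ is a non-isolated fixed point of $g$, so we can cut $g$ at $y$. This gives the cutting property and the last assertion.

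(2) Let $[c_1,c_2]\subset\wh U$ contain the image of $C$. Let $[p,q]$ contain the image of the support of $b$, with $p<c_1$ and $c_2<q$. By Lemma \ref{lem:lm}, $\wh G_J$ is locally moving. So by (1), there are elements of $G_c(J)$, supported in the preimages of $(-\infty,c_1)$ and $(c_2,\infty)$, which move $p$ and $q$, respectively, into $\wh U$. Let $h$ be their product.
\end{proof}

\subsection{A normal series}

The orbitals of $G$ are the blocks of \emph{level $1$}. If $J$ has level $k$ and $I$ is a gap of $J$, then every orbital of $G_I$ in $I$ is a block whose stabilizer is $G_I$. We call it a \emph{child} of $J$ and give it \emph{level $k+1$}. The blocks of a given level are disjoint and are permuted by $G$. A cyclic block has no children.

\begin{Lemma}\label{lem:levels}
There are only finitely many levels.
\end{Lemma}

\begin{proof}
Let $J_1$ be a child of $J$. By Lemma \ref{lem:fg}, an endpoint $x$ of $J_1$ lies in a readable interval $I\subset J$. Since $J_1$ is a block, it contains no translate of $x$, and hence no readable interval of the same type as $I$. So strictly fewer types occur inside $J_1$ than inside $J$.
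\end{proof}

Let $R_k$ be the direct sum of the groups $G_c(J)$ over all blocks $J$ of level $k$. Let $K_k$ be the subgroup of $R_k$ fixing all the corresponding sets $Y_J$ pointwise, and put $T_k=R_k'K_k$. We obtain a finite series of normal subgroups
\begin{equation}\label{eq:series}
G=K_0\ge R_1\ge T_1\ge K_1\ge R_2\ge T_2\ge K_2\ge\dots\ge1,
\end{equation}
in which $R_1=G^\circ$. The group $K_k$ stabilizes each block of level $k+1$ and fixes every point outside these blocks. Its subgroup $R_{k+1}$ is the common kernel of the corresponding maps $\sigma_J$. Thus the factors $K_k/R_{k+1}$ and $R_k/T_k$ are abelian.

\begin{Definition}
The group $G$ is \emph{tame} if each of its blocks is discrete or has rank two.
\end{Definition}

If $G$ is tame, then by Remark \ref{rem:discrete} and Lemma \ref{lem:hat}, $T_k/K_k$ is the direct sum of the simple groups $S_J$ over the perfect blocks $J$ of level $k$.

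\section{Maximal subgroups of tame groups}\label{sec:pos}

In this section $G$ is tame and $M$ is a maximal subgroup of $G$ which is not closed, so that $\Cl(M)=G$. Let $X>Z$ be the consecutive terms of \eqref{eq:series} such that $Z\le M$ and $X\not\le M$. Then $G=MX$.

\begin{Proposition}\label{prop:affine}
The pair $(X,Z)$ is not of the form $(T_k,K_k)$. Consequently, $X/Z$ is abelian and $M$ is of affine type.
\end{Proposition}

\begin{proof}
Assume that $(X,Z)=(T_k,K_k)$ and let $Q=M\cap R_k$. Below, $J$ and $J_1$ denote perfect blocks of level $k$.

\textbf{Step 1:} $M_J$ maps onto $\wh G_J$.

Let $\wh M_J$ be the image. Since $G_J=M_JT_k$, we have $\wh G_J=\wh M_JS_J$. An element of $M$ which agrees with an element of $G_J$ at a point of $J$ belongs to $M_J$. Hence every element of $\wh G_J$ is piecewise-$\wh M_J$. Now apply Lemma \ref{lem:hat}(1) and Proposition \ref{prop:line}(2).

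\textbf{Step 2:} $Q'$ maps onto $S_J$.

By Step 1 and Lemma \ref{lem:simple}, the image in $\wh G_J$ of a normal subgroup of $M_J$ is trivial or contains $S_J$. So it suffices to show that $Q$ acts nontrivially on $\wh J$.

Suppose first that $k=1$ or that $J$ is a child of a discrete block $J_0$. Take $g\in G_J$ with $\sigma_J(g)\ne0$. We may assume that $g\in K_{k-1}$: if $k>1$, Remark \ref{rem:discrete} allows us to replace $g$ by its restriction to $J_0$. Since $K_{k-1}=(M\cap K_{k-1})T_k$, the group $M\cap K_{k-1}$ acts nontrivially on $\wh J$, so its image contains $S_J$. Its derived subgroup lies in $Q$ and also acts nontrivially.

Now suppose that $J$ lies in a gap $I$ of a perfect block $J_0$ of level $k-1$. Take $m\in(M_J)'$ acting nontrivially on $\wh J$. As $m\in(G_I)'$, it is the identity near every point fixed by $G_I$. Hence $m=cn$, where $c\in R_k$ is supported in $I$, and $n$ is the identity on a saturated neighborhood $U\subseteq J_0$ of $\bar I$. Since $\wh G_{J_0}$ is locally moving, Lemma \ref{lem:hat}(1) gives $g\in G_c(U)$ with $gI\ne I$. Choose $r\in M\cap gR_k$. Then $[m,r\iv]\in Q$, because $n$ and $g$ commute. Moreover, $m$ is the identity on $rJ=gJ\subset U\setminus I$, so $[m,r\iv]$ agrees with $m$ on $J$.

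\textbf{Step 3:} If $J_1\ne J$, the kernel of $Q'\to S_{J_1}$ maps onto $S_J$.

By symmetry, assume that $J_1$ lies to the right of $J$. Choose $g\in G_J$ with $\sigma_J(g)=(n,0)$ and $n\ne0$. After a cut, $g$ is the identity to the right of some point of $J$. An element $m\in M\cap gT_k$ acts on $\wh J_1$ as an element of $S_{J_1}$. By Step 2, we can multiply $m$ by an element of $Q'$ to make this action trivial. Since $\sigma_J(m)\neq0$, the action of $m$ on $\wh J$ is nontrivial, so it does not centralize $S_J$. Hence for some $q\in Q'$, the element $[m,q]\in Q'$ acts trivially on $\wh J_1$ and nontrivially on $\wh J$. The claim follows because $S_J$ is simple.

\textbf{Step 4:} $T_k\le M$.

Among the elements of $Q'$ with nontrivial image in $S_J$, choose $q$ with the fewest nontrivial coordinates in $T_k/K_k$. Suppose that it has a nontrivial coordinate at some $J_1\ne J$. Then its commutator with a suitable element of the kernel in Step 3 is still nontrivial at $J$ and has fewer nontrivial coordinates. So $q$ is nontrivial only at $J$. By Step 2, the image of $Q'$ in $T_k/K_k$ contains the summand $S_J$. This holds for every $J$, so $T_k=Q'K_k\le M$, a contradiction.
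\end{proof}

It follows that $X\cap M$ is normal in $G$. The quotient $W=X/(X\cap M)$ is a simple $G$-module, and $[G:M]=|W|$. Fix a normal subgroup $P$ of $G$ which contains $G^\circ$ and satisfies
\begin{equation}\label{eq:P}
P_J\le N_J\quad\text{for every non-cyclic block $J$ of $G$.}
\end{equation}

\begin{Lemma}\label{lem:module}
If $P_J$ fixes a nonzero vector of $W$ for a block $J$ of some level, then $P$ acts trivially on $W$.
\end{Lemma}

\begin{proof}
Let $E_J$ be the group of vectors fixed by $P_J$. Choose $J$ of least level with $E_J\ne0$. If the level is $1$, then $P_J=P$, so $E_J$ is a submodule and equals $W$.

Otherwise $J$ is a child of a non-cyclic block $J_0$, and $E_{J_0}=0$. Let $I$ be the gap of $J_0$ containing $J$. If $J_0$ were discrete, \eqref{eq:P} and Remark \ref{rem:discrete} would give $P_{J_0}=P_J$. So $J_0$ has rank two.

By simplicity, $W$ is the sum of the groups $E_{gJ}=gE_J$ over the translates of $J$. Suppose that this sum is direct. Define a homomorphism $W\to E_J$ by $pe\mapsto e$ for $p\in P$ and $e\in E_J$, and by zero on the other summands. It is nonzero and $P$-invariant. So the submodule $[P,W]$ is proper, hence zero, and we are done.

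If the sum is not direct, there is a relation $0\ne e=e_1+\dots+e_n$, where $e\in E_J$ and $e_i\in E_{J_i}$ for some translates $J_i\ne J$. Since $G_J=G_I$, the blocks $J_i$ lie in translates of $I$ other than $I$. So $\bar I$ has a saturated neighborhood $U\subseteq J_0$ disjoint from all of them. Then $G_c(U)\le P_{J_i}$ for all $i$, and $G_c(U)$ fixes $e$. By Lemma \ref{lem:hat}(2) with $C=\bar I$, every element of $G_c(J_0)$ is conjugated into $G_c(U)$ by an element of $P_J$. Hence $G_c(J_0)$ fixes $e$. By \eqref{eq:P} and Lemma \ref{lem:split}(2), $P_{J_0}=G_c(J_0)P_J$. Thus $e\in E_{J_0}$, a contradiction.
\end{proof}

\begin{Proposition}\label{prop:trivial}
The group $P$ acts trivially on $W$. In particular, if \eqref{eq:P} holds for $P=G$ then $M$ is normal, and if it holds for $P=G^\circ$ then $M$ has finite index.
\end{Proposition}

\begin{proof}
The first assertion is clear if $X=G$. Otherwise $X$ is $R_k$ or $K_k$ for some $k\ge1$. Then there are a block $J$ of level $k$ and an element $b\in X\cap G_c(J)$ with nonzero image in $W$. The block $J$ is not cyclic.

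Suppose that $G_c(J)\le X$. By Lemma \ref{lem:split}(2), every element of $P_J$ conjugates $b$ in the same way as some element of $G_c(J)$. So $P_J$ fixes the image of $b$, and Lemma \ref{lem:module} applies.

In the remaining case, $(X,Z)=(K_k,R_{k+1})$ and $J$ is perfect. The endpoints of the gaps of $J$ are non-isolated fixed points of $b$. Cutting there, we may assume that $b$ is supported in the closure of a single gap $I$. This gap contains a child $J_1$ of $J$. For $g\in G_{J_1}=G_I$ we have $[g,b]\in R_{k+1}$. So $P_{J_1}$ fixes the image of $b$, and Lemma \ref{lem:module} applies again.

If $G$ acts trivially on $W$, then $X$ normalizes $M$, so $M$ is normal. If $G^\circ$ acts trivially, then $W$ is a simple module over the finitely generated commutative ring $\Z[G/G^\circ]$, so it is finite.
\end{proof}

\section{Maximal subgroups which are not closed}\label{sec:neg}

\subsection{A twisted homomorphism}

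The homomorphism below is a weighted count of carets, in the spirit of Guba and Sapir's description of the abelianization of a diagram group \cite{GuSa}. We find the weights by a dimension count.

\begin{Proposition}\label{prop:kappa}
Let $J$ be a non-cyclic block, let $\Bbbk$ be a field, and let $\chi\colon G_J\to\Bbbk^\times$ be a nontrivial homomorphism which is trivial on $N_J$. Then there is a nonzero homomorphism $\kappa\colon G_c(J)\to(\Bbbk,+)$ such that
\[
\kappa(gbg\iv)=\chi(g)\kappa(b)\qquad(g\in G_J,\ b\in G_c(J)).
\]
\end{Proposition}

\begin{proof}
Put $B=G_c(J)$. Let $\mathcal E$ be the set of readable intervals contained in $J$, let $\mathcal E^*$ be the set of non-terminal ones, and let $V$ be the set of endpoints of intervals of $\mathcal E$. By Lemma \ref{lem:core}, for $g\in G_J$ and $x<y$ in $V$, the interval $[x,y]$ has a finite subdivision into $g$-regular intervals. So $V$ is $G_J$-invariant. It is nonempty by Lemma \ref{lem:fg}. Hence it accumulates at both ends of $J$ and contains every breakpoint in $J$ of an element of $G_J$.

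\textbf{Step 1:} The choice of weights.

A function $u\colon V\to\Bbbk$ is \emph{equivariant} if $u(gx)=\chi(g)u(x)$ for all $g\in G_J$. A function $\mu$ on $\mathcal E$ or on $\mathcal E^*$ is \emph{equivariant} if $\mu(gI)=\chi(g)\mu(I)$ whenever $g\in G_J$ and $I$ is $g$-regular. Let $v$ be the number of $G_J$-orbits in $V$. Let $e$ be the number of types in $\mathcal E$, and let $\ell$ be the number of terminal types among them. By Lemmas \ref{lem:core}(2) and \ref{lem:split}(1), the spaces of equivariant functions on $V$, $\mathcal E$ and $\mathcal E^*$ have the finite dimensions $v$, $e$ and $e-\ell$.

We claim that $v>\ell$. Since $G$ permutes the terminal intervals, the left endpoints of those in $\mathcal E$ form exactly $\ell$ orbits. By Lemma \ref{lem:split}(3), $B$ has a nontrivial element. The least point of its support is in $V$, and by Remark \ref{rem:terminal} it lies in none of these orbits.

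Writing $I_0,I_1$ for the halves of $I\in\mathcal E^*$, put
\[
(d_0u)([x,y])=u(y)-u(x),\qquad (d_1\mu)(I)=\mu(I_0)+\mu(I_1)-\mu(I).
\]
These operators preserve equivariance, and $d_1d_0=0$. The kernel of $d_0$ consists of the constants, and nonzero constants are not equivariant. So on equivariant functions the rank of $d_1$ is at most $e-v<e-\ell$. Choose an equivariant function $\omega$ on $\mathcal E^*$ which is not the image of an equivariant function.

\textbf{Step 2:} The definition of $\kappa$.

Working down from the maximal intervals of $\mathcal E$, choose any function $\mu$ on $\mathcal E$ with $d_1\mu=\omega$. For $g\in G_J$ and $x<y$ in $V$, put
\[
\theta_g(x,y)=\sum_I\big(\chi(g)\iv\mu(gI)-\mu(I)\big),
\]
where $I$ runs over a subdivision of $[x,y]$ into $g$-regular intervals. Halving one of them changes the sum by $\chi(g)\iv\omega(gI)-\omega(I)=0$. So $\theta_g$ is well defined and additive over adjacent intervals, and
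\begin{equation}\label{eq:theta}
\theta_{gh}(x,y)=\chi(h)\iv\theta_g(hx,hy)+\theta_h(x,y).
\end{equation}
For $b\in B$ let $\kappa(b)=\theta_b(x,y)$, where $[x,y]$ contains the support of $b$. By \eqref{eq:theta}, $\kappa$ is a homomorphism. Applying \eqref{eq:theta} to both sides of $(gbg\iv)g=gb$ gives the required formula.

\textbf{Step 3:} $\kappa\ne0$.

Assume that $\kappa=0$. We will subtract functions of the form $d_0u$ from $\mu$ until every $\theta_g$ vanishes. Then $\mu$ is equivariant and still $d_1\mu=\omega$, contrary to the choice of $\omega$.

For $b\in B$ and $x\in V$ put $\Phi_b(x)=\theta_b(z,x)$, where $z\in V$ lies to the left of $x$ and of the support of $b$. Then $\Phi_{bc}(x)=\Phi_b(cx)+\Phi_c(x)$. If $b$ fixes $x$, then $\Phi_b(x)$ is the value of $\kappa$ on a cut of $b$ at $x$, so it is zero. Hence there is a function $u$ on $V$ with $\Phi_b(x)=u(bx)-u(x)$ for all $b$ and $x$. Replace $\mu$ by $\mu-d_0u$. Now $\theta_b=0$ for all $b\in B$. By Lemma \ref{lem:split}(2), $\theta_g=0$ for all $g\in N_J$.

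Let $t$ generate $G_J$ modulo $N_J$, and write $\theta_t(x,y)=w(y)-w(x)$. Applying \eqref{eq:theta} to $tb=(tbt\iv)t$ shows that $w(bx)-w(x)$ does not depend on $x$, for $b\in B$. It is zero because $b$ fixes some point of $V$. So $w$ is $B$-invariant, and hence $N_J$-invariant. We look for an $N_J$-invariant function $u$ on $V$ with
\[
\chi(t)\iv u(tx)-u(x)=w(x).
\]
By Lemma \ref{lem:split}(1), $G_J/N_J$ acts freely on the set of $N_J$-orbits in $V$. If it is infinite, the equation can be solved recursively. If it has order $n$, the recursion is consistent provided that
\[
s(x)=\sum_{i=0}^{n-1}\chi(t)^{-i}w(t^ix)
\]
vanishes for all $x$. We have $s(y)-s(x)=\theta_{t^n}(x,y)=0$ and $s(tx)=\chi(t)s(x)$. Since $\chi(t)\ne1$, indeed $s=0$. Subtracting $d_0u$ from $\mu$ makes $\theta_t$ zero and leaves $\theta_g$ unchanged for $g\in N_J$. By \eqref{eq:theta}, every $\theta_g$ now vanishes.
\end{proof}

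For groups with finitely many orbits of dyadic points, the next corollary is contained in \cite{G4}.

\begin{Corollary}\label{cor:tame}
If $G$ is finitely presented, then every non-cyclic block has rank two. In particular, $G$ is tame.
\end{Corollary}

\begin{proof}
Let $J$ be a block. Consider the cover of a finite presentation complex of $G$ corresponding to $G_J$. Its vertices are the translates $I$ of $J$, and an edge joins $I$ to $aI$ for each generator $a$. Take the subcomplex formed by all the vertices, the edges for which $a$ is linear on $I$, and the $2$-cells bounded by such edges. It omits finitely many cells, so it has finitely many components. Collapsing each component to a point gives a finite complex, whose fundamental group $\widetilde G$ is a quotient of $G_J$. A loop at $I$ in the subcomplex acts trivially on $I$, so $G_J\to G^J$ factors through $\widetilde G$.

Suppose that $J$ is non-cyclic and has rank one. By Lemma \ref{lem:fg}, $G_J/N_J\cong G^J/G_c(J)\cong\Z$. By \cite[Theorem A]{BS78}, a finitely presented group mapping onto $\Z$ is an HNN extension whose base is a finitely generated subgroup of the kernel. Since $F$ has no non-abelian free subgroups \cite{BrSq}, neither does $\widetilde G$, and this extension is ascending. So the kernel of $\widetilde G\to\Z$ is an increasing union of conjugates of one finitely generated group. This kernel maps onto $G_c(J)$, so every abelian quotient of $G_c(J)$ has finite rank.

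Now apply Proposition \ref{prop:kappa} with $\Bbbk=\mathbb Q(z)$, where $\chi$ sends a generator of $G_J/N_J$ to the indeterminate $z$. The image of $\kappa$ is nonzero and closed under multiplication by $z$, so it has infinite rank. This is a contradiction.
\end{proof}

\subsection{The construction}

\begin{Proposition}\label{prop:neg}
Let $J$ be a non-cyclic block, and assume that $a\in G_J$ does not split on $J$. Then $G$ has a maximal subgroup $M$ which is neither normal nor closed. If $a\in G^\circ$, then $M$ can be chosen of infinite index.
\end{Proposition}

\begin{proof}
The group $G_J/N_J$ is cyclic. So by Dirichlet's theorem, there are a prime $p$ and a homomorphism $\chi\colon G_J/N_J\to\mathbb F_p^\times$ with $\chi(a)\ne1$. Let $B=G_c(J)$, let $\kappa$ be as in Proposition \ref{prop:kappa}, and let $K=\ker\kappa$. Let $L\le G^J$ be the preimage of the centralizer of $a$ in $G^J/K$. For $b\in B$ we have $\kappa([b,a])=(1-\chi(a))\kappa(b)$. Hence $L\cap B=K$, and $B$ acts transitively by conjugation on $aB/K$. This coset contains all the conjugates of $a$ in $G^J/K$, so $G^J=LB$.

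Let $\Omega$ be the set of translates of $J$, and put
\[
H=\{g\in G\mid g[I]\in L\text{ for all }I\in\Omega\},\qquad R=\bigoplus_{I\in\Omega}G_c(I).
\]
By \eqref{eq:sections}, $H$ is a subgroup. Since $G^J=LB$ and each element has finitely many nontrivial sections, $G=HR$. The group $H\cap R$ is the direct sum of the conjugates of $K$. Thus $R/(H\cap R)\cong\bigoplus_\Omega\mathbb F_p$ is a $G$-module generated by $B/K$, and $G_J$ acts on $B/K$ through $\chi$. In particular $H\ne G$.

Let $M$ be a maximal subgroup containing $H$. Then $W=R/(M\cap R)$ is a nonzero quotient of this module. So it contains a vector $w\ne0$ with $gw=\chi(g)w$ for all $g\in G_J$. Since $aw\ne w$, the subgroup $M$ does not contain $G'$ and is not normal.

Take $b\in B\setminus M$, and take $g\in G_J$ moving the support of $b$ entirely to the right of itself. For a suitable integer $n$ we have $b\,gb^ng\iv\in K\le M$. The element $b$ is a cut of this product, so $M$ is not closed.

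Finally, let $a\in G^\circ$, and let $J_1$ be the orbital of $G$ containing $J$. Since $a$ splits on $J_1$, we have $J\ne J_1$. Then $\bar J\subset J_1$, because a block sharing an endpoint with $J_1$ would be $G$-invariant. Suppose that $W$ is finite. The kernel of the action on $W$ has finite index, so it fixes no point of $J_1$. Hence it contains an element $g$ such that $a$ is the identity on $gJ$. Then $g\iv ag$ is the identity on $J$, and $aw=g\iv ag\,w=w$. This is a contradiction, so $[G:M]=|W|$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
A maximal subgroup $M$ is neither normal nor closed exactly when $MG'=G$ and $\Cl(M)=G$. Every proper subgroup of $G$ lies in a maximal one, so (1) and (2) are equivalent. By Proposition \ref{prop:neg}, (1) implies (3). If (3) holds, then $G$ is tame by Lemma \ref{lem:fg}, and \eqref{eq:P} holds for $P=G$. So Proposition \ref{prop:trivial} gives (1).
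\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fp}]
The group $G$ is tame by Corollary \ref{cor:tame}. Assertion (1) is Proposition \ref{prop:affine}. Assertion (2) follows from Proposition \ref{prop:trivial} with $P=G^\circ$ and from Proposition \ref{prop:neg}.
\end{proof}

\section{Chains of maximal subgroups}\label{sec:chain}

\begin{Lemma}\label{lem:hered}
Let $G$ be a finitely generated closed subgroup of $F$ whose blocks are all cyclic or rectangular. Then the blocks of every closed maximal subgroup $M$ of $G$ are all cyclic or rectangular.
\end{Lemma}

\begin{proof}
Let $J$ be a non-cyclic block of $M$. The group $T$ generated by the groups $G_c(mJ)$, $m\in M$, is normalized by $M$. So $TM=G$ or $T\le M$. In the first case, $J$ is a non-cyclic block of $G$ and $G_J=TM_J$. Then $\sigma_J(M_J)=\sigma_J(G_J)$, and we are done.

In the second case, $G_c(J)\le M$. The interval $J$ lies in an orbital of $G$. Let $J_0$ be the block of $G$ of largest level which contains $J$. Since $M_J\le G_{J_0}$, this block is not cyclic, so it is rectangular and has rank two. If $J$ were contained in a gap $I$ of $J_0$, then $M_J\le G_I$, and $J$ would lie in a child of $J_0$. So $J$ meets $Y_{J_0}$. The intersection is $M_J$-invariant, and therefore $J$ is a saturated subinterval of $J_0$.

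Let $m\in M_J$ and let $x\in J$ be dyadic. By Lemma \ref{lem:split}(2), some $b\in G_c(J_0)$ satisfies $b(x)=m(x)$. By Lemma \ref{lem:hat}(2) with $C=\{x,m(x)\}$, we may take $b\in G_c(J)\le M$. Then $b\iv m\in M$ fixes $x$, and $\sigma_J(b\iv m)=\sigma_J(m)$. As $M$ is closed, the cuts of $b\iv m$ at $x$ lie in $M_J$. Hence $J$ is a rectangular block of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
The only block of $F$ is rectangular, and a maximal subgroup of infinite index is never normal. By induction, Theorem \ref{thm:main} and Lemma \ref{lem:hered} show that each $G_i$ is closed and that its blocks are cyclic or rectangular.

If $G_n$ is finitely generated, it therefore satisfies Condition (2) of Theorem \ref{thm:main}. Let $H\le G_n$ be given by a finite generating set. The equality $HG_n'=G_n$ can be checked in the fixed finitely generated abelian group $G_n/G_n'$. The equality $\Cl(H)=G_n$ can be checked because membership in $\Cl(H)$ is decided by the core of $H$ \cite{G1}.
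\end{proof}

\section{Final Remarks and an Open Problem}\label{sec:final}

\begin{Example}[Finite generation is needed in Theorem \ref{thm:chain}]\label{ex:chain}
For every open interval $U\subseteq(0,1)$, the group $F_c(U)$ is isomorphic to the simple group $F'$. It acts transitively on the increasing pairs of points of $U$ in any given $F$-orbit. Let $\alpha<\beta<\gamma$ be irrational points of $(0,1)$. It follows that in the chain
\[
F>\Stab(\alpha)>\Stab(\alpha,\beta)>\Stab(\alpha,\beta,\gamma),
\]
each term is maximal of infinite index in the preceding one. An element of $F$ fixing an irrational point is the identity near it. So the last term has the direct factor $F_c((\alpha,\beta))\times F_c((\beta,\gamma))\cong F'\times F'$. Replacing this factor by its diagonal gives a maximal subgroup of infinite index which is not closed.
\end{Example}

\begin{Example}[The condition in Theorem \ref{thm:fp}(2) can fail]\label{ex:fp}
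View $F$, in the usual way, as the group of dyadic piecewise-linear maps of $\R$ which are integer translations near $\pm\infty$. The maps whose slopes are powers of $4$ form a closed subgroup $A$. It is finitely presented, since it contains $F_4$ with index $3$ (see \cite{BG}). The constant terms of the linear pieces of an element of $A$ are congruent modulo $3\Z[\frac12]$. So the translation by $1$ does not split in $A$.

Now return to $[0,1]$. Let $F$ act by prefix replacements on the Cantor set of numbers with base $4$ digits $0$ and $3$, and extend the action linearly to the gaps. Let $G\le F$ be generated by this copy of $F$ and a linearly rescaled copy of $A$ in the gap $J=(\frac14,\frac34)$. A piecewise-$G$ element of $F$ is the product of an element of the copy of $F$ and a map supported in finitely many gaps, on each of which it is piecewise-$A$. So $G$ is closed. It is the permutational wreath product of $A$ and $F$ over the dyadic points. The action of $F$ on these points has finitely generated stabilizers and finitely many orbits on pairs, so $G$ is finitely presented \cite{Cor}. The interval $J$ is a non-cyclic block, and the copy of $A$ lies in $G^\circ$. Hence $G$ has a maximal subgroup of infinite index which is not closed.
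\end{Example}

\begin{Example}[Finite generation does not suffice in Theorem \ref{thm:fp}]\label{ex:BN}
We use a copy of the Brin--Navas group (see \cite{Brin,G3}). Let $t\in F$ have the pairs of branches
\[
00\to000,\quad 0100\to001,\quad 0101\to01,\quad 011\to10,\quad 1\to11 .
\]
Let $b$ be the copy of the standard generator $x_0$ supported in the closure of $v_0=(\frac14,\frac12)$, and let $G=\langle t,b\rangle$. Put $v_n=t^nv_0$ and $b_n=t^nbt^{-n}$ for $n\in\Z$. The intervals $v_n$ exhaust $(0,1)$, and $v_{n-1}$ is the interior of a fundamental domain of $b_n$ in $v_n$. So the translates of $v_0$ form a tree under inclusion. The children of the vertex $v=b_m^{i_m}\cdots b_{n+1}^{i_{n+1}}v_n$ are $v(i)=b_m^{i_m}\cdots b_{n+1}^{i_{n+1}}b_n^iv_{n-1}$, for $i\in\Z$. An element $g\in G$ sends $v(i)$ to $(gv)(i+n_v(g))$, where only finitely many of the integers $n_v(g)$ are nonzero. Every finitely supported family of integers arises from exactly one element of $B=\langle b_n\mid n\in\Z\rangle$.

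A dyadic point $x\in(0,1)$ is the common endpoint of two children of a unique vertex. If $g\in G$ fixes $x$, then $g\in B$ and $n_v(g)=0$ for all $v\ni x$. So the cuts of $g$ at $x$ lie in $B$. Induction on the number of pieces now shows that $G$ is closed. Every open interval contains a vertex, and every compact subset of $(0,1)$ lies in one. Hence $(0,1)$ is the only block, and the condition in Theorem \ref{thm:fp}(2) holds. For the same reason, the commutator trick of Lemma \ref{lem:simple} shows that every nontrivial normal subgroup of $G$ contains the non-abelian group $B'$.

Since $n_v(gh)=n_{hv}(g)+n_v(h)$, the set
\[
H=\Big\{g\in G\ \Big|\ \sum_{i\in\Z}(-1)^in_{v(i)}(g)\equiv0 \pmod 3\ \text{ for every vertex }v\Big\}
\]
is a subgroup. It contains $t$, $b^3$ and $b\,b_1bb_1\iv$, but not $b$. So $HB'=G$ and $\Cl(H)=G$. A maximal subgroup containing $H$ is therefore not closed and contains no nontrivial normal subgroup. It has infinite index and is not of affine type.
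\end{Example}

Our proof of Theorem \ref{thm:fp} works for all tame groups, and Proposition \ref{prop:neg} holds for all finitely generated closed groups. Example \ref{ex:BN} shows that a perfect block of rank one can give a further obstruction. We have not determined when it does.

\begin{Problem}
Let $G$ be a finitely generated closed subgroup of $F$ which is not tame. When are all the maximal subgroups of infinite index in $G$ closed?
\end{Problem}

\end{document}
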